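\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\title[Girth in uncountably chromatic graphs]{A note on subgraphs of large girth in uncountably chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\NN}{\mathbb N}
\newcommand{\G}{\mathbf G}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{clm}{Claim}

\begin{document}

\begin{abstract}
We construct in ZFC an uncountably chromatic graph in which every subgraph without a four-cycle is $24$-colourable.
\end{abstract}

\maketitle

\section{Introduction}

A problem of Erd\H{o}s and Hajnal from the 1960s asks whether every graph of infinite chromatic number has, for each $g$, a subgraph of girth at least $g$ whose chromatic number is still infinite \cite{Erd69}. In 1977, R\"odl showed that triangles can always be avoided \cite{Rod77}, and in 2026, Steiner extended this to all short odd cycles \cite{Ste26}. Later that year, Kohlmeyer and Kruer found graphs of arbitrarily large finite chromatic number whose $C_4$-free subgraphs are all $6$-colourable, and Nguyen and Walczak improved $6$ to $3$; see \cite{NW26} for both results. A disjoint union of such graphs is a counterexample of chromatic number $\aleph_0$.

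This leaves the problem open for uncountably chromatic graphs, which are forced to have many more subgraphs: they contain all finite bipartite graphs \cite{EH66} and all sufficiently long odd cycles \cite{EHS74,Tho83}. By the first of these results, their $C_4$-free subgraphs are countably chromatic, so the question is whether $\aleph_0$ is always attained. The standard examples, the shift graphs, do have subgraphs of arbitrarily large girth and chromatic number, by a theorem of Tardos and Walczak (see \cite{NW26}).

In this note we show that the answer is negative for uncountably chromatic graphs as well. The construction adapts the tree of sequences and the fusion argument of Bowler and Pitz \cite{BP24}.

\section{The example}

Let $\NN=\{0,1,2,\ldots\}$. For $q\geq 1$ and $n=q(q+1)$, the \emph{Specker graph} $S_q$ has as vertices the strictly increasing sequences $a=(a_0,\ldots,a_n)$ of countable ordinals. Write $a\prec a'$ if
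$$a_0<\cdots<a_q<a'_0<a_{q+1}<a'_1<\cdots<a_n<a'_{n-q}<\cdots<a'_n,$$
that is, if $a_i<a'_k$ for $i\leq k+q$ and $a_i>a'_k$ for $i>k+q$. Two vertices $a,a'$ are adjacent if $a\prec a'$ or $a'\prec a$.

Put $d_1=3$ and $d_{i+1}=2d_i^2$, and let $q_j=d_{256^j}$ for $j\in\NN$. Let $X_j=S_{q_0}\times\cdots\times S_{q_j}$, where two tuples are adjacent if they are adjacent in every coordinate. A \emph{type} is an element $x$ of $\Theta=\prod_{j\in\NN}V(S_{q_j})$, and we write $x[j]=(x(0),\ldots,x(j))\in V(X_j)$.

Fix a set $\Lambda$ of size $2^{\aleph_1}$. Let $T$ be the tree of all sequences $t\colon\alpha\to\Lambda^{<\omega}$ with $\alpha<\omega_2$, where $t\leq t'$ if $t$ is an initial segment of $t'$. Thus each entry of a node of $T$ is itself a finite sequence, and $t{}^\frown s$ denotes $t$ with the single entry $s\in\Lambda^{<\omega}$ appended. We call $t'$ a \emph{$j$-extension} of $t$ if $t\leq t'$ and all entries $t'(\xi)$ with $\xi\notin\dom(t)$ have length at least $j$.

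The graph $\G$ has vertex set $T\times\Lambda^{\NN}\times\Theta$. We write its vertices as $v=(t_v,b_v,x_v)$ and call $t_v$ the \emph{address} of $v$. There are $2^{\aleph_1}$ vertices, so we may fix a bijection that gives each of them a \emph{name} in $\Lambda$. For every vertex $v$ and every $j\in\NN$, we join $v$ to the vertex $w$ named $b_v(j)$ provided that
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $t_w$ is a $j$-extension of $t_v{}^\frown(b_v\restriction j)$, and
\item\label{E2} $x_v[j]$ and $x_w[j]$ are adjacent in $X_j$.
\end{enumerate}
We say that this edge \emph{leaves} $v$ and has \emph{level} $j$. By \ref{E1}, the addresses of its ends determine both its direction and its level. At most one edge of each level leaves any given vertex.

\begin{thm}
The graph $\G$ has chromatic number $\aleph_1$, and for every integer $r\geq 2$, each subgraph of $\G$ that contains no $K_{r,r}$ is $6(r+2)$-colourable. In particular, each subgraph of girth at least $5$ is $24$-colourable.
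\end{thm}

\section{The proof}

We begin with the colouring of subgraphs, for which we need two facts about levels.

\begin{clm}\label{c:odd}
The edges of level at least $j$ form a graph without odd cycles of length at most $2q_j+1$.
\end{clm}

Let $q=q_j$. By \ref{E2}, the map $v\mapsto x_v(j)$ is a homomorphism from this graph to $S_q$. So it suffices to rule out a closed walk $a^0a^1\ldots a^{L-1}a^0$ in $S_q$ of odd length $L\leq 2q+1$. Reading superscripts modulo $L$, put $\varepsilon_h=-q$ if $a^h\prec a^{h+1}$, and $\varepsilon_h=q+1$ otherwise. By the definition of $\prec$, we have $a^h_i<a^{h+1}_k$ whenever $k\geq i+\varepsilon_h$.

Reversing the walk if necessary, we may assume that the number $D$ of positive $\varepsilon_h$ is less than $L/2$. Then $D\leq q$ and $\sum_h\varepsilon_h\leq (q+1)D-q(D+1)\leq 0$. Let $i_h$ be the largest of the sums $\varepsilon_{h-m}+\cdots+\varepsilon_{h-1}$ with $0\leq m<L$, so that $0\leq i_h\leq (q+1)D\leq q(q+1)$. Now $i_h+\varepsilon_h$ is either one of the sums defining $i_{h+1}$ or the sum around the whole walk, and in both cases $i_{h+1}\geq i_h+\varepsilon_h$. Hence $a^0_{i_0}<a^1_{i_1}<\cdots<a^0_{i_0}$, which is absurd. This gives Claim~\ref{c:odd}.

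\begin{clm}\label{c:few}
If a finite subgraph $Q$ of $\G$ has at most $256^j$ edges of level at most $j$ for every $j$, then $Q$ is $3$-colourable.
\end{clm}

List the edges of $Q$ as $e_1,\ldots,e_m$ in order of non-decreasing level, and let $Q_i$ be the spanning subgraph with edges $e_i,\ldots,e_m$. If $e_i$ has level $j$, then $i\leq 256^j$ and so $d_i\leq q_j$. By Claim~\ref{c:odd}, the graph $Q_i$ therefore has no odd cycle of length at most $2d_i+1$.

Given a map $\varphi$ from $V(Q)$ to the circle $\mathbb R/2\mathbb Z$, the \emph{error} of an edge $vw$ is the distance between $\varphi(v)$ and $\varphi(w)+1$. We show by downward induction on $i$ that for some $\varphi$, all edges of $Q_i$ have error at most $1/d_i$. This is trivial for the edgeless graph $Q_{m+1}$. Suppose $\varphi$ works for $Q_{i+1}$, let $e_i=vw$, and measure distances in $Q_{i+1}$.

If $\dist(v,w)\leq 2d_i$, then $\dist(v,w)$ is odd, as otherwise $e_i$ would close a short odd cycle in $Q_i$. Summing along a shortest path shows that $e_i$ has error at most $2d_i/d_{i+1}=1/d_i$, so $\varphi$ also works for $Q_i$. If $\dist(v,w)>2d_i$, choose $\theta\in[-1,1]$ with $\varphi(v)+\theta=\varphi(w)+1$, and replace $\varphi$ by
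$$y\mapsto\varphi(y)+\theta\cdot\max\{0,\,1-\dist(v,y)/(2d_i)\}.$$
Then $e_i$ has error $0$, and all other edges of $Q_i$ have error at most $1/d_{i+1}+1/(2d_i)\leq 1/d_i$. This completes the induction.

For $i=1$ we obtain a map under which adjacent vertices of $Q$ are at distance at least $2/3$. Cutting the circle into three half-open arcs of length $2/3$ yields the colouring required in Claim~\ref{c:few}.

\medskip
Now let $H$ be a subgraph of $\G$ containing no $K_{r,r}$. By the de Bruijn--Erd\H{o}s theorem \cite{dBE51}, a graph is $k$-colourable for finite $k$ as soon as all its finite subgraphs are, so we may assume that $H$ is finite. Call an edge of $H$ \emph{late} if at least $r$ edges of $H$ of lower level leave the same vertex. Every late edge has level at least $r\geq 2$.

Let $T_H\subseteq T$ consist of the empty sequence and the addresses of the vertices of $H$. This is a finite rooted tree, and the words \emph{parent} and \emph{child} will refer to $T_H$. For a node $z\in T_H$ with parent $y$, let $\ell(z)$ be the length of the entry $z(\dom(y))$. The \emph{span} of an edge $vw$ of $H$ leaving $v$ is the chain $\{z\in T_H\colon t_v<z\leq t_w\}$, and the edge \emph{starts} at the least node of its span. Condition \ref{E1} implies:
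\begin{equation}\tag{$\star$}\label{star}
\begin{gathered}
\text{an edge of level $j$ has $\ell(z)\geq j$ for all $z$ in its span,}\\
\text{with equality at the node where it starts.}
\end{gathered}
\end{equation}

\begin{clm}\label{c:late}
At most $4^{\ell(z)}$ late edges start at any node $z$.
\end{clm}

Let $y$ be the parent of $z$, let $s=z(\dom(y))$ and $j=\ell(z)$. The late edges starting at $z$ all have level $j$, so they leave distinct vertices $v$, and each such $v$ has $b_v\restriction j=s$. Being late, each of them witnesses that $v$ has $r$ neighbours in $H$ among the at most $j$ vertices named in $s$. As any $r$ vertices have at most $r-1$ common neighbours in $H$, there are at most $(r-1)\binom jr\leq j2^j\leq 4^j$ such edges, as asserted in Claim~\ref{c:late}.

\medskip
Next we shall \emph{block} at most one child of each node of $T_H$. A late edge is \emph{kept} if the node at which it starts is not blocked. Suppose that $T_H$ is partitioned into subtrees, called \emph{regions}. We say that a region lies \emph{directly above} another one if the latter contains the parent of its least node, and that a vertex of $H$ lies in the region containing its address.

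\begin{clm}\label{c:regions}
The blocked nodes and the regions can be chosen so that
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{R1} the ends of every kept edge lie in the same region, or in two regions one of which is directly above the other, and
\item\label{R2} for every region $R$ and every $j$, at most $256^j$ kept edges of level at most $j$ have both ends in $R$.
\end{enumerate}
\end{clm}

We construct the regions from the root upwards. Whenever we construct a region, we also decide which children of its nodes are blocked. Give every edge of level $j$ the \emph{weight} $16^{-j}$.

Let $u$ be the root, or a node that is not yet in a region although its parent is. The set $K_u$ of kept edges whose span contains $u$ is already determined. We assume inductively that $K_u$ has total weight at most $1$; for the root, $K_u$ is empty. The next region $R$ consists of $u$ and all nodes above $u$ that lie in the span of an edge in $K_u$. For $z\geq u$, let $\mu(z)$ be the total weight of the edges in $K_u$ whose span contains $z$. A child $z$ of a node $y\in R$ is blocked if $\mu(z)>\mu(y)/2$. Since the values of $\mu$ at the children of $y$ sum to at most $\mu(y)$, at most one of them is blocked.

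Let $Z_j$ be the set of unblocked nodes $z\in R\setminus\{u\}$ with $\ell(z)=j$. Each $z\in Z_j$ lies in the span of an edge in $K_u$, and by \eqref{star} this edge has level at most $j$. Hence $\mu(z)\geq 16^{-j}$. Along any chain above $u$, the function $\mu$ is at most $1$, never increases, and drops by a factor of at least $2$ at each node of $Z_j$. Therefore
\begin{equation}\tag{$\star\star$}\label{starstar}
\text{every chain contains at most $4j$ nodes of $Z_j$.}
\end{equation}

To continue the construction, consider a node $u'\notin R$ whose parent is in $R$. An edge in $K_{u'}$ cannot have $u$ in its span, since then it would belong to $K_u$ and put $u'$ into $R$. So if it has level $j$, it starts either at $u'$ or at a node of $Z_j$ below $u'$. By \eqref{starstar} and Claim~\ref{c:late}, the total weight of $K_{u'}$ is at most
$$\sum_{j\geq 2}(4j+1)\cdot 4^j\cdot 16^{-j}=\frac{31}{36}<1,$$
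as required.

For \ref{R1}, take a kept edge leaving a vertex in $R$. If its other end is not in $R$, then its span contains a node $u'$ as above. The edge then belongs to $K_{u'}$, and so its other end lies in the region with least node $u'$.

For \ref{R2}, observe that a kept edge of level $i$ with both ends in $R$ starts at a node of $Z_i$. The set $Z_i$ is covered by the spans of the edges in $K_u$ of level at most $i$, and the weight bound allows at most $16^i$ of these. Thus $|Z_i|\leq 4i\cdot 16^i$ by \eqref{starstar}. No kept edge has level $0$ or $1$, and for $j\geq 2$, Claim~\ref{c:late} bounds the number of edges in \ref{R2} by
$$\sum_{i=2}^{j}4i\cdot 64^i\leq 8j\cdot 64^j\leq 256^j.$$
This establishes Claim~\ref{c:regions}.

\medskip
By \ref{R2} and Claim~\ref{c:few}, the kept edges inside any one region form a $3$-colourable graph. The regions themselves form a rooted tree. Using one set of three colours at its even depths and another at its odd depths, we obtain from \ref{R1} a $6$-colouring of $V(H)$ that is proper on all kept edges.

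Among the edges of $H$ leaving a vertex $v$, at most $r$ are not late, and at most one starts at the blocked child of $t_v$. So at most $r+1$ of them are not kept. Colouring greedily, with higher addresses first, gives an $(r+2)$-colouring that is proper on all edges that are not kept. The product of the two colourings shows that $\chi(H)\leq 6(r+2)$.

\medskip
We turn to the chromatic number of $\G$. By a theorem of Fodor \cite{Fod52}, a graph has chromatic number at most $\aleph_1$ if it has an orientation in which only countably many edges leave each vertex. Hence $\chi(\G)\leq\aleph_1$. For the lower bound we need the following property of types.

\begin{clm}\label{c:type}
If $N_j$ is an independent set of $X_j$ for every $j\in\NN$, then there is a type $x$ with $x[j]\notin N_j$ for all $j$.
\end{clm}

By concatenating coordinates, we regard the vertices of $X_j$ as sequences of countable ordinals of a fixed finite length $m_j$. Call a sequence of length $m_j$ \emph{$j$-rich} if it lies in $N_j$, and recursively call a shorter sequence \emph{$j$-rich} if uncountably many of its one-term extensions are $j$-rich.

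The empty sequence is not $j$-rich. Indeed, a $j$-rich sequence of length less than $m_j$ has $j$-rich extensions by arbitrarily large countable ordinals. We could therefore build two members of $N_j$ term by term, choosing their terms in the order prescribed by $\prec$ in each of the $j+1$ coordinates in turn. These two members would be adjacent.

Now choose countable ordinals $\alpha_0<\alpha_1<\cdots$ recursively so that no initial segment of this sequence is $j$-rich for any $j$. This is possible, since at each step every $j$ excludes only countably many values. Cutting the sequence into blocks of the appropriate lengths gives a type as in Claim~\ref{c:type}.

\medskip
Assume now that $\G$ has a proper colouring $c$ with colours in $\NN$. For $t\in T$ and $j\in\NN$, put
$$P_j(t)=\{x_v[j]\colon c(v)=j\text{ and $t_v$ is a $j$-extension of $t$}\}\subseteq V(X_j).$$
If $t'$ is a $j$-extension of $t$, then $P_j(t')\subseteq P_j(t)$. Call $t$ \emph{$j$-stable} if equality holds for all its $j$-extensions $t'$. Note that $j$-extensions of $j$-stable nodes are again $j$-stable.

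\begin{clm}\label{c:stable}
Every $t\in T$ has a $j$-stable $j$-extension.
\end{clm}

If not, then by taking unions at limits we find a chain $(t_\xi\colon\xi<\omega_2)$ of $j$-extensions of $t$ with $P_j(t_{\xi+1})\subsetneq P_j(t_\xi)$ for all $\xi$. But $X_j$ has only $\aleph_1$ vertices, and Claim~\ref{c:stable} follows.

\medskip
To finish, let $t_0$ be the empty sequence, and for each $j\in\NN$ let $t_{j+1}$ be a $j$-stable $j$-extension of $t_j$. Then $\hat t=\bigcup_{j\in\NN}t_j$ is a $j$-extension of $t_{j+1}$, and hence $j$-stable, for all $j$ simultaneously. Let $N_j$ be the set of isolated vertices of the subgraph of $X_j$ induced by $P_j(\hat t)$, and let $x$ be a type as in Claim~\ref{c:type}.

We define $b\in\Lambda^{\NN}$ recursively. Suppose that $s=b\restriction j$ has been chosen. If $x[j]\notin P_j(\hat t)$, choose $b(j)$ arbitrarily. Otherwise, as $x[j]\notin N_j$, the vertex $x[j]$ has a neighbour $y$ in $P_j(\hat t)$. Since $\hat t$ is $j$-stable, we have $y\in P_j(\hat t{}^\frown s)$. So there is a vertex $w_j$ of colour $j$ with $x_{w_j}[j]=y$ whose address is a $j$-extension of $\hat t{}^\frown s$. Let $b(j)$ be the name of $w_j$.

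Finally, consider the vertex $v=(\hat t,b,x)$, and let $j=c(v)$. Then $v$ itself shows that $x[j]\in P_j(\hat t)$, so $w_j$ is defined. By \ref{E1} and \ref{E2}, the vertices $v$ and $w_j$ are adjacent, although both have colour $j$. This contradiction shows that $\chi(\G)=\aleph_1$. \hfill\qed

\section{Remarks}

(1) The notion of a $j$-extension, its use in deciding which edges may pass a node, and the fusion producing $\hat t$ are modelled on \cite{BP24}. The pattern of names, in which each neighbour of a vertex is taken from a copy of the graph determined by the earlier ones, is a transfinite version of the twincut graphs of \cite{Twincut}. Imposing more and more Specker conditions on edges of higher level is an idea of Lambie-Hanson \cite{LH20}. That Specker graphs can avoid short odd cycles is due to Erd\H{o}s and Hajnal \cite{EH66}; see \cite{LH20b} for another proof. Claim~\ref{c:late} is analogous to the counting step of Kohlmeyer and Kruer, Claim~\ref{c:few} uses circular colourings, and Claim~\ref{c:regions} borrows from heavy path decompositions and from the tree-partitions of \cite{DO95}.

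(2) The graph $\G$ is triangle-free by Claim~\ref{c:odd}, and each of its subgraphs of infinite chromatic number contains every finite bipartite graph. Its finite subgraphs have unbounded chromatic number, so they also give a negative answer to the finite form of the Erd\H{o}s--Hajnal problem, without any use of random graphs.

(3) As every uncountably chromatic graph contains long odd cycles, the constant $24$ cannot be replaced by anything below $3$. We do not know whether $3$, the value attained in \cite{NW26} for chromatic number $\aleph_0$, is possible for some uncountably chromatic graph.

(4) The edges of each level form a forest, and a union of countably many forests has chromatic number at most $2^{\aleph_0}$. So our method does not reach the following case: \emph{Does every graph of chromatic number greater than $2^{\aleph_0}$ have subgraphs of arbitrarily large girth and infinite chromatic number?}

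\end{document}
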